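\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thn}{Theorem}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Ch}{\mathcal G}\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathrm O}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
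\DeclareMathOperator{\Kos}{Kos}\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Eis}{Eis}\DeclareMathOperator{\Tor}{Tor}

\title{The Betti numbers of the space of closed subgroups of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the Poincar\'e polynomial of the Chabauty space of $\R^n$, for every $n$. It is the sum of an explicit polynomial and of a term expressed through the Betti numbers of the groups $\GL_q(\Z)$, $q\le n$. The second term comes from cusp forms and is absent for $n\le 11$.
\end{abstract}

The closed subgroups of a locally compact group $G$ are the points of a compact space $\Ch(G)$, its \emph{Chabauty space} (see \cite{Cha}, and \cite{dlH} for a survey). In this article we compute the rational cohomology groups of the basic example $\Ch(\R^n)$, in all dimensions and all degrees.

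\medskip

The space $\Ch(\R)$ is a segment, and J.~Hubbard and I.~Pourezza proved that $\Ch(\R^2)$ is a $4$-sphere \cite{HP}. Full descriptions were later found for the Heisenberg group \cite{BHK} and for $\R\times\Z$ \cite{Hae}, and Y.~Cornulier determined the dimension and the connectedness of $\Ch(G)$ for abelian $G$ \cite{Cor}. For $n\ge3$, B.~Kloeckner showed that $\Ch(\R^n)$ is a simply connected stratified pseudo-manifold \cite{Klo}. We know of no published computation of its cohomology.

Our method borrows from several sources. We replace $\Ch(\R^n)$ by a variant of Waldhausen's $S$-construction \cite{Wal}, in the spirit of D.~Clausen's $K$-theory of locally compact abelian groups \cite{Cla}. We then apply J.~Franke's theorems on automorphic forms \cite{Fr98}. On the open stratum of lattices, our complex of invariant forms is a version of his topological model \cite{Fr08}, and our words in the forms $\xi_j$ appear in \cite{BCGP}. Franke's theorems were recently combined with those of Chenevier and Lannes by T.~Deng \cite{Deng}, to prove the Church--Farb--Putman conjecture.

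\medskip

The first part collects what we need on slopes, equivariant forms and automorphic forms. In the second part we decompose the cochains of $\Ch(\R^n)$ according to cuspidal support, and compute each summand.

\medskip

Let $\cP_q$ be the cone of inner products on $\R^q$. Let $\eps=+$ or $-$ stand for the character $1$ or $\det$, and put
$$A^\eps(z,t)=1+\sum_{q\ge1,\,k\ge0}\dim H^k_c(\cP_q/\GL_q(\Z);\eps)\,z^qt^k .$$
By Poincar\'e duality, the coefficient of $z^qt^k$ is the dimension of $H^{q(q+1)/2-k}(\GL_q(\Z);\eps\otimes\det^{q+1})$. Put $\gamma_+=tz$, $\gamma_-=t^3z^2$ and
$$T^+=\Bigl(1-\sum_{j\ge1}z^{2j+1}t^{4j+2}\!\!\prod_{1\le i<j}\!(1+t^{4i+1})\Bigr)^{-1},\qquad
T^-=\Bigl(1-\sum_{j\ge1}z^{2j+2}t^{6j+4}\!\!\prod_{1\le i<j}\!(1+t^{4i+1})\Bigr)^{-1}.$$
Define $\Gamma^\eps=\sum_q\Gamma^\eps_q(t)z^q$ by
\begin{equation}\label{eq:Gamma}
A^\eps=(1+\gamma_\eps)\,T^\eps+(1+\gamma_\eps)^2\,\Gamma^\eps .
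\end{equation}
Fix $n\ge 1$. Put $\nu=\lfloor(n-1)/2\rfloor$ and $\lambda_d=\prod_{d<i\le\nu}(1+t^{4i-1})$. Put $c_n=1$ if $n$ is odd and $c_n=1+t^{n-1}$ if $n$ is even. We write $\gb di$ for the Gaussian binomial coefficient in the variable $t^4$. Finally, $U_n$ is the explicit polynomial \eqref{eq:U} of Section~\ref{sec:trivial}, which involves no arithmetic data.

\begin{thn}
The polynomials $\Gamma^\pm_q$ have non-negative coefficients and vanish for $q\le11$. For every $n\ge1$, the Poincar\'e polynomial of $\Ch(\R^n)$ is
\begin{equation}\label{eq:main}
P_n(t)=U_n(t)+c_n\sum_{0\le 2d\le n-12}t^{4d}\lambda_d\Bigl(\sum_{i=0}^d\gb di\Bigr)\bigl(\Gamma^+_{n-2d}+t^{2d}\,\Gamma^-_{n-2d}\bigr).
\end{equation}
\end{thn}

So the Betti numbers are completely explicit for $n\le 11$. For instance
$$P_4=1+t^4+t^6+2t^8+t^9+t^{13}+t^{16}.$$
For $n\ge12$ the formula takes as input the Betti numbers of the groups $\GL_q(\Z)$, which we do not compute. We say nothing about torsion.

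Finally, we list $P_n$ for $n\le 7$, and we show that in degrees at most $2n$ the Betti numbers are given by a partition function. This last statement is the only one that uses \cite{Deng}.

\section{Preliminaries}

\subsection{Definitions}

Let $E$ be a Euclidean space. A sequence $(H_j)$ converges to $H$ in $\Ch(E)$ when every point of $H$ is a limit of points $h_j\in H_j$, and every accumulation point of a sequence $h_j\in H_j$ lies in $H$. The duality $H\mapsto\{x:\langle x,H\rangle\subset\Z\}$ is a homeomorphism of $\Ch(E)$ (see \cite{Klo}).

The \emph{slope} of a lattice $L\neq0$ is $\log\operatorname{covol}(L)/\operatorname{rk}(L)$, and $L$ is \emph{semistable} if no non-zero subgroup has a smaller slope. By Stuhler and Grayson \cite{Gra}, every lattice has a unique flag of rational subspaces whose successive subquotients are semistable with strictly increasing slopes. For $H\in\Ch(E)$, with identity component $H^\circ$ and span $\langle H\rangle$, we apply this to the lattice $H/H^\circ$ of $\langle H\rangle/H^\circ$. We give slope $-\infty$ to $H^\circ$ and slope $+\infty$ to $E/\langle H\rangle$. Duality changes the signs of the slopes.

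Let $O_\tau$ be the set of those $H$ of which the real number $\tau$ is not a slope. For $H\in O_\tau$, let $V_\tau(H)$ be the term of the flag that separates the slopes $<\tau$ from the slopes $>\tau$. It is the only subspace $V$ such that $H\cap V$ is cocompact in $V$ with slopes $<\tau$, and the projection of $H$ to $V^\perp$ is discrete with slopes $>\tau$.

\begin{pro}\label{pro:slopes}
The set $O_\tau$ is open. On this set, the subspace $V=V_\tau(H)$, the group $H\cap V$ and the projection of $H$ to $V^\perp$ depend continuously on $H$.
\end{pro}

\begin{proof}
Let $H_j\to H\in O_\tau$. Choose a basis of $V$ in $H$ and approximate it by vectors of $H_j$. After rotations tending to the identity, we may assume that these vectors span $V$. Then $H_j\cap V$ has bounded covering radius in $V$. Write $H_j'$ and $H'$ for the projections to $V^\perp$. A bounded sequence $h_j'\in H_j'$ lifts to a bounded sequence $h_j\in H_j$, so $H_j'\to H'$. The $H_j'$ are uniformly discrete for large $j$, since otherwise the multiples of short vectors would accumulate on a line of $H'$. It follows that $H_j\cap V\to H\cap V$.

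If infinitely many $H_j'$ had a subgroup of slope $\le\tau$, Mahler's criterion would produce such a subgroup in $H'$. So the slopes of $H_j'$ are eventually $>\tau$. By duality in $V$, those of $H_j\cap V$ are eventually $<\tau$. Hence $H_j\in O_\tau$ and $V_\tau(H_j)=V$.
\end{proof}

\subsection{Equivariant forms}

Cohomology has complex coefficients. We refer to \cite{GS} and \cite{BW} for this subsection. Let $K$ be a compact group of orthogonal matrices. The Cartan complex of a $K$-manifold $Y$ is $\Omega^\eps_K(Y)=(S(\mathfrak k^*)\otimes\Omega(Y)\otimes\eps)^K$. If $V$ is a $(\p,K)$-module, replacing $\Omega(Y)$ by $\Lambda\p^*\otimes V$ gives a complex $C_K^\eps(\p;V)$. It is exact in $V$ and computes $H^*(\p,K;V\otimes\eps)$. When $\eps$ is omitted, we sum over both values.

For $K=\OO(m)$ and $Y$ a point we get
$$S_m^+=\C[p_1,\dots,p_{\lfloor m/2\rfloor}],\qquad S_m^-=e_mS_m^+ .$$
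Here the $p_i$ are the Pontryagin classes and $e_m$ is the Euler class, with $e_0=1$, $e_m=0$ for odd $m$, and $e_m^2=p_{m/2}$ for even $m$. Thus $S_n=H^*(B\SO(n))$ is a polynomial ring on $p_1,\dots,p_\nu$ and, if $n$ is even, $e_n$. For a differential graded $S_n$-module $F$, let $\Kos F$ be its Koszul complex with respect to these generators. This functor preserves quasi-isomorphisms. By the Eilenberg--Moore theorem, the natural map $\Kos\Omega_{\OO(n)}(Y)\to\Omega(Y)$ is a quasi-isomorphism.

Let $I_m^\eps=H^*(\fsl_m,\OO(m);\eps)$, a space of invariant forms on traceless symmetric matrices. Let $\theta$ be the tautological matrix of $1$-forms, and $\xi_j=\operatorname{tr}\theta^{4j+1}$ for $j\ge1$. The Cartan decomposition gives a Chern--Weil quasi-isomorphism from $C_{\OO(m)}(\mathfrak g;V)$ to the relative Lie algebra complex, for $\mathfrak g=\gl_m$ or $\fsl_m$. It commutes with restriction to block diagonal subalgebras. It kills the $p_i$, because $\operatorname{tr}\theta^{4i}=0$, and we still write $e_m$ for the image of the Euler class. The cohomology of $\mathrm{SU}(m)/\SO(m)$ (see \cite{Bor}) gives
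$$I_m^+=\Lambda[\xi_j:2j+1\le m],\qquad I_m^-=e_mI_m^+ .$$
The other $\xi_j$ vanish, and $I_m^-$ is free of rank one over $I_m^+$ when $m$ is even. Restriction to two diagonal blocks sends $\xi_j$ to $\xi_j\otimes1+1\otimes\xi_j$, and $e_{m+m'}$ to $e_m\otimes e_{m'}$.

\subsection{Automorphic forms}

Let $\cA_m$ be the space of automorphic forms on $\GL_m(\Z)\backslash\GL_m(\R)$. We do not fix a central character, so $\cA_m$ is stable under multiplication by $\log|\det|$. An \emph{atom} of degree $d$ is a cuspidal automorphic representation $\pi$ of $\GL_d$ over $\Q$, unramified at all primes and not necessarily unitary. Its infinitesimal character is a multiset $Z(\pi)$ of $d$ numbers. The atoms of degree one are the characters $|\cdot|^x$, which we call \emph{points}. A \emph{segment} is a set $\Delta=\{\pi,\pi|\det|,\dots,\pi|\det|^{l-1}\}$. Its \emph{centre} is the mean of its infinitesimal character. We use the following results.

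\begin{itemize}
\item[(A1)] \cite{MW95,FS} The space $\cA_m$ is the direct sum of subspaces $\cA(\m)$, indexed by the multisets $\m$ of atoms of total degree $m$. For an ordered partition $\Pi=(\m_1,\dots,\m_k)$ of $\m$, let $\cA(\Pi)$ be the normalized induction of $\cA(\m_1)\otimes\dots\otimes\cA(\m_k)$ from the upper triangular parabolic subgroup. Constant terms map $\cA(\m)$ into sums of spaces $\cA(\Pi)$, transitively. A total order $o$ on $\m$ is a partition into single atoms, so it defines a component $\varphi_o$ of the constant term of $\varphi$. The $\varphi_o$ determine $\varphi$.

\item[(A2)] \cite[Theorem~18]{Fr98} The inclusion of $\cA_m$ in the smooth functions induces an isomorphism in $(\gl_m,\OO(m))$-cohomology with coefficients in any algebraic representation. The same holds for products of general linear groups.

\item[(A3)] \cite{MW89} The twists by powers of $|\det|$ of the unramified discrete automorphic representations are indexed by the segments, with multiplicity one. Let $D(\Delta)\subset\cA(\Delta)$ be spanned by the level one forms of this representation, multiplied by powers of $\log|\det|$. For $\varphi\in D(\Delta)$, we have $\varphi_o=0$ unless $o$ is the increasing order. If $\Delta$ consists of points and has centre $x$, then $D(\Delta)=|\det|^x\,\C[\log|\det|]$.

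\item[(A4)] \cite[Theorem~14]{Fr98} The space $\cA(\m)$ is spanned by the main values of the derivatives of the Eisenstein series induced from $D(\Delta_1)\otimes\dots\otimes D(\Delta_l)$. Here $(\Delta_i)$ runs over the partitions of $\m$ into segments, listed by non-increasing real part of the centre, with ties broken in any prescribed way. (The main value is the constant coefficient of the Laurent expansion along a fixed generic line.)

\item[(A5)] \cite[Theorem~F]{CL} If $\pi$ has degree at least $2$ and $Z(\pi)$ is contained in $\Z$ or in $\frac12+\Z$, then $\max Z(\pi)-\min Z(\pi)\ge11$. (By the purity lemma \cite[Lemme~4.9]{Clo}, the unitary twist of $\pi$ is algebraic in the sense of \cite{CL}, and this difference is its motivic weight.)
\end{itemize}

A \emph{support} is a set $\m$ of atoms such that the $Z(\pi)$ partition a finite interval of $\Z$ or of $\frac12+\Z$. It is \emph{trivial} if it consists of points. Otherwise, consider the smallest interval that contains $Z(\pi)$ for all the atoms of degree at least $2$. The atoms lying in this interval form the \emph{core} $\m_C$. The remaining atoms are points, and form an interval $\m_L$ below the core and an interval $\m_R$ above it. For a trivial support we put $\m_L=\m$.

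Let $\cC(\m)=\bigoplus_\Pi\cA(\Pi)$, where a partition with $k$ parts has degree $k$. The alternating sum of the constant terms makes it a complex. We define a subcomplex $\cC'(\m)$ as follows. We keep only the $\Pi$ that consist of a partition of $\m_L$ into intervals in increasing order, then any ordered partition of $\m_C$, then a partition of $\m_R$ into intervals in increasing order. For each part $\Delta$ of $\m_L$ or $\m_R$, we replace $\cA(\Delta)$ by $D(\Delta)$.

\begin{pro}\label{pro:cubes}
The inclusion $\cC'(\m)\subset\cC(\m)$ is a quasi-isomorphism.
\end{pro}

\begin{proof}
Order all segments by their centres, breaking ties by a fixed rule. Call \emph{link} a pair $\{\pi,\pi|\det|\}\subset\m$. For an order $o$ on $\m$, let $\Inc(o)$ be the set of links in which $\pi$ precedes $\pi|\det|$.

Consider pairs $(\Pi,J)$, where $J$ is a set of links, each contained in a part of $\Pi$. The links of $J$ assemble the atoms into segments. List these segments part by part, in decreasing order inside each part, and call this list $u(\Pi,J)$. Writing each segment in increasing order gives an order $o(\Pi,J)$ on $\m$. The set $\Inc(o(\Pi,J))$ consists of $J$ and of the links that join a part of $\Pi$ to a later part in the increasing direction.

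Let $\mathcal I(J,u)$ be the representation induced from the $D(\Delta)$ in the order $u=u(\Pi,J)$. By (A3), we may identify its elements with their components of order $o(\Pi,J)$. Main values of Eisenstein series commute with the orthogonal groups. Taken on each part, they therefore define a linear map $\Eis:\mathcal I(J,u)\to\cA(\Pi)$, whose image we denote by $\cE(\Pi,J)$.

The cuspidal components of the constant term of an Eisenstein series come from shuffles of the inducing segments (see \cite{BL}). Since the atoms are distinct, only the identity contributes to the original order. Thus
\begin{equation}\label{eq:eis}
\Eis(f)_{o(\Pi,J)}=f,\qquad\qquad \Eis(f)_o\ne0\ \Longrightarrow\ \Inc(o)\supset\Inc(o(\Pi,J)).
\end{equation}
In particular, if $\varphi=\sum_J\Eis(f_J)\in\cA(\Pi)$ and $J$ is minimal among the sets with $f_J\ne0$, then $\varphi_{o(\Pi,J)}=f_J$. With (A4), this gives $\cA(\Pi)=\bigoplus_J\cE(\Pi,J)$.

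Suppose that the differential has a non-zero component from $\cE(\Pi,J)$ to $\cE(\Pi',J')$. Then $\Pi'$ refines $\Pi$, and the constant term preserves the components $\varphi_o$ for the orders $o$ that refine $\Pi'$. We make four successive observations.
\begin{enumerate}
\item By \eqref{eq:eis} and the minimality remark, $\Inc(o(\Pi',J'))\supset\Inc(o(\Pi,J))$.
\item If these two sets are equal, then $J'\subset J$.
\item If moreover $J'=J$, then every pair of segments that is increasing in $u(\Pi,J)$ is increasing in $u(\Pi',J)$.
\item If moreover $u(\Pi',J)=u(\Pi,J)=u$, then the component is $\pm$ the identity of $\mathcal I(J,u)$, again by \eqref{eq:eis}.
\end{enumerate}
So we can filter $\cC(\m)$ lexicographically by the triple $(|\Inc|,\,-|J|,\,\text{number of increasing pairs of }u)$. The associated graded complex is a sum of complexes indexed by the pairs $(J,u)$.

The partitions $\Pi$ with $u(\Pi,J)=u$ are obtained by cutting the list $u$ at all its ascents and at an arbitrary set of its descents. The complex attached to $(J,u)$ is therefore a cube of isomorphisms, and it is acyclic as soon as $u$ has a descent.

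No link joins $\m_C$ to $\m_L$ or $\m_R$, because the endpoints of the interval of the core belong to atoms of degree at least $2$. Also, the segments of $\m_C$ have their centres in this interval. Hence $\cC'(\m)$ is the sum of the $\cE(\Pi,J)$ for which $u(\Pi,J)$ begins with the segments of $\m_L$ and ends with those of $\m_R$, both in increasing order. This condition depends only on $(J,u)$, and it holds when $u$ has no descent. So $\cC(\m)/\cC'(\m)$ is acyclic.
\end{proof}

\section{The group $\R^n$}

\subsection{A simplicial model}

Let $X_k$ be the manifold of flags $V_0\subset\dots\subset V_k\subset\R^n$ equipped with a lattice of $V_k/V_0$ for which all the $V_i/V_0$ are rational. Forgetting or repeating a subspace makes $X_\bullet$ a simplicial manifold with an action of $\OO(n)$. (When $V_0$ or $V_k$ is forgotten, the lattice is projected or intersected.) The manifold $X_k$ is the disjoint union of open and closed pieces $X_c$, indexed by the \emph{types} $c=(a;m_1,\dots,m_k;b)$, where
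$$a=\dim V_0,\qquad m_i=\dim V_i/V_{i-1},\qquad b=n-\dim V_k.$$
The degenerate simplices are those with some $m_i=0$.

\begin{pro}\label{pro:model}
The space $\Ch(\R^n)$ has the same cohomology as the realization of $X_\bullet$.
\end{pro}

\begin{proof}
The open sets $O_\tau$, for $\tau\in\Z$, cover $\Ch(\R^n)$. Fix integers $\tau_0<\dots<\tau_k$, and let $O=\bigcap_iO_{\tau_i}$. To $H\in O$ we attach the flag $V_i=V_{\tau_i}(H)$ and the image of $H\cap V_k$ in $V_k/V_0$. By Proposition~\ref{pro:slopes}, this defines a continuous map $O\to X_k$. We claim that it is a weak equivalence.

Its image is the open set $X'\subset X_k$ on which the lattice of $V_i/V_{i-1}$ has its slopes in $(\tau_{i-1},\tau_i)$ for every $i$. Taking the inverse image of the lattice in $V_k$ gives a section $X'\to O$. For $0<r\le1$, multiply $H$ by $r$ on $V_0$, by $1$ on $V_k\cap V_0^\perp$, and by $1/r$ on $V_k^\perp$. This preserves $O$ and the map to $X'$. Locally uniformly in $H$, the group $H\cap V_0$ has bounded covering radius and the projection of $H$ to $V_k^\perp$ is uniformly discrete. So the deformation extends continuously to $r=0$, where it lands in the section. Thus $O\simeq X'$.

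For a lattice $L$, let $\Phi(L)$ be the self-adjoint operator that acts on each orthogonal graded piece of the canonical flag by its slope. If $\varpi_\tau$ is the orthogonal projector onto $V_\tau(L)$, then
$$\Phi(L)=\int_0^\infty(1-\varpi_\tau)\,d\tau-\int_{-\infty}^0\varpi_\tau\,d\tau.$$
So $\Phi$ is continuous, by Proposition~\ref{pro:slopes} and dominated convergence. For $0\le r<1$, the operator $\exp r(\mu-\Phi(L))$ preserves the canonical flag and moves each slope affinely towards $\mu$. Apply it on every $V_i\cap V_{i-1}^\perp$, with some $\mu\in(\tau_{i-1},\tau_i)$. This deformation of $X_k$ preserves $X'$ and pushes every compact set into $X'$. The claim follows.

These maps commute with the faces. So the \v Cech nerve of the cover is levelwise equivalent to the semi-simplicial space $k\mapsto\coprod_{\tau_0<\dots<\tau_k}X_k$. It remains to see that the projection of the latter to $X_\bullet$ is a homology equivalence, a standard fact going back to \cite{Seg}. Both chain complexes are exact functors of a simplicial vector space and commute with sums, so it suffices to treat a standard simplex $\Delta^l$. The source is then the nerve of $\{0,\dots,l\}\times\Z$, where $(i,\tau)<(i',\tau')$ if $i\le i'$ and $\tau<\tau'$. This poset is directed, hence contractible.
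\end{proof}

\subsection{Decomposition by supports}

From now on all the $m_i$ are positive. Given a type $c$, put $q=\sum m_i$. Let $P=MN\subset\GL_q$ be the upper triangular parabolic subgroup with blocks $m_i$, let $\p$ be its Lie algebra, and let $K=\prod\OO(m_i)$. The fibre of $X_c$ over the standard flag is $P(\R)/P(\Z)\cong P(\Z)\backslash P(\R)$. The manifold $X_c$ is induced from this fibre, from $\OO(a)\times K\times\OO(b)$ to $\OO(n)$. So restriction is a quasi-isomorphism
$$\Omega^\eps_{\OO(n)}(X_c)\longrightarrow S^\eps_a\otimes C^\eps_K\bigl(\p;C^\infty(P(\Z)\backslash P(\R))\bigr)\otimes S_b^\eps .$$
We change the coefficients twice. First we average over $N(\Z)\backslash N(\R)$, which gives functions on $M(\Z)\backslash M(\R)$. This is a quasi-isomorphism by Nomizu's theorem \cite{Nom}. Then we pass to the submodule $\cA_{m_1}\otimes\dots\otimes\cA_{m_k}$. This is a quasi-isomorphism by (A2), applied with coefficients in the cohomology of the Lie algebra of $N$.

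All these maps are $S_n$-linear and commute with the faces. On the last complex, an inner face acts by a constant term. The first face restricts polynomials from $\mathfrak o(a+m_1)$ to $\mathfrak o(a)\oplus\mathfrak o(m_1)$ and inserts the constant function $1\in\cA_{m_1}$. The last face is symmetric. By Proposition~\ref{pro:model}, we obtain $H^*(\Ch(\R^n))\cong H^*(\Kos\cF_n)$, where
$$\cF_n=\bigoplus_{\eps,\,c}\ S_a^\eps\otimes C_K^\eps(\p;\cA_{m_1}\otimes\dots\otimes\cA_{m_k})\otimes S_b^\eps\,[-k].$$

Let $\delta_c$ be the modulus character of the parabolic subgroup of $\GL_n$ with blocks $a,m_1,\dots,m_k,b$. By (A1), the coefficient module is a sum of modules $\delta_c^{1/2}\otimes\cA(\m_1)\otimes\dots\otimes\cA(\m_k)$. For $\Pi=(\m_1,\dots,\m_k)$, Shapiro's lemma says that evaluation at the identity is a quasi-isomorphism
\begin{equation}\label{eq:shapiro}
C^\eps_{\OO(q)}\bigl(\gl_q;\cA(\Pi)\otimes|\det|^{(b-a)/2}\bigr)\longrightarrow C^\eps_K\bigl(\p;\delta_c^{1/2}\otimes\cA(\m_1)\otimes\dots\otimes\cA(\m_k)\bigr).
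\end{equation}
It commutes with the inner faces.

Put $Z_n=\{-\frac{n-1}2,\dots,\frac{n-1}2\}$. By Wigner's lemma, the complexes \eqref{eq:shapiro} are acyclic unless the atoms of $\Pi$, together with the $a$ smallest and the $b$ largest points of $Z_n$, form a support $\m$ on $Z_n$. All the faces preserve this multiset $\m$. Indeed, the constant function inserted by the first face lies in $\delta_c^{1/2}D(\Delta)$, where $\Delta$ consists of the points of ranks $a+1,\dots,a+m_1$ in $Z_n$, and similarly for the last face. We thus obtain
$$\cF_n\simeq\bigoplus_{\m\text{ support on }Z_n}\cF_n(\m).$$

We now introduce the complex of invariant forms
$$\cK_n=\bigoplus_{\eps,\,c}S_a^\eps\otimes I^\eps_{m_1}\otimes\dots\otimes I^\eps_{m_k}\otimes S_b^\eps\,[-k].$$
Its differential is the alternating sum of the restriction maps, composed with the Chern--Weil map for the outer faces. The differential never increases $a$ or $b$. So we have subcomplexes $\cK_n^{L}$, $\cK_n^R$ and $\cK_n^0$, defined by $b=0$, by $a=0$, and by $a=b=0$ respectively. We define $\cF^0_n$ and $\cF_n^0(\m)$ in the same way. A core of degree $q$ is viewed as a support on $Z_q$, by twisting with a power of $|\det|$.

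\begin{pro}\label{pro:reduction}
If $\m$ is trivial, then $\cF_n(\m)\simeq\cK_n$ as $S_n$-modules. Otherwise, let $\alpha,q,\beta$ be the degrees of $\m_L,\m_C,\m_R$. Then
$$\cF_n(\m)\simeq\bigoplus_\eps\cK^{L,\eps}_\alpha\otimes\cF^{0,\eps}_q(\m_C)\otimes\cK_\beta^{R,\eps}$$
as $S_n$-modules. In both cases the equivalence restricts to the subcomplexes $a=b=0$.
\end{pro}

\begin{proof}
In each term of $\cF_n(\m)$, keep only the coefficients that occur in the complex $\cC'$ of the atoms of $\Pi$. The outer faces respect this condition, so we get a subcomplex and $S_n$-submodule. Filter by $a+b$. On the graded pieces only the inner faces remain. By \eqref{eq:shapiro} and Proposition~\ref{pro:cubes}, the inclusion of our subcomplex is a quasi-isomorphism.

In a term of this subcomplex, let $\mathfrak l$ be the block diagonal Lie algebra that has one block for each part of $\Pi$ contained in $\m_L$ or $\m_R$, and one block for the whole core. On each of these blocks, the character $\delta_c^{1/2}$ cancels the central character of the atoms. So the centre of $\mathfrak l$ acts locally nilpotently on the coefficients, and only its generalized weight zero carries cohomology. Restriction from $\p$ to $\p\cap\mathfrak l$ is the projection onto that weight, hence it is a quasi-isomorphism.

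The resulting complex is a tensor product over the blocks of $\mathfrak l$. The core gives a term of $\cF^{0,\eps}_q(\m_C)$. Any other block gives $C^\eps_{\OO(m)}(\gl_m;\C[\log|\det|])$. We map the latter to $I^\eps_m$ by restricting to $\fsl_m$, setting $\log|\det|=0$, and applying the Chern--Weil map. This is a quasi-isomorphism by the polynomial Poincar\'e lemma. All these maps are $S_n$-linear, commute with the faces and preserve the type.
\end{proof}

\subsection{The complexes of invariant forms}

A \emph{word} is a sequence $W=[J_1|\dots|J_k]$, with $k\ge0$, of non-empty finite sets of positive integers. It stands for $\xi_{J_1}\otimes\dots\otimes\xi_{J_k}$, where $\xi_J=\prod_{j\in J}\xi_j$. Its \emph{length} is $k$, its \emph{degree} is $k+\sum\deg\xi_{J_i}$, and its \emph{weight} is $w=\sum(2\max J_i+1)$. Note that $w+k$ is even. The series $T^+$ counts the words by $z^wt^{\deg W}$, and $T^-$ counts them by $(tz)^{w+k}t^{\deg W}$.

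The words form a basis of the cobar complex $\cW$ of the exterior Hopf algebra on the primitive elements $\xi_j$. Its differential splits a letter into two. This raises the weight by $2j+1$, where $j$ is the smaller of the two maxima.

For $x\in\Z$ put
$$R_x=\C[p_1',p_2',\dots;p_1'',p_2'',\dots]\big/(p_i'p_j'':i+j>x),\qquad p_0'=p_0''=1.$$
Thus $R_x=0$ for $x<0$, and there are surjections $R_x\to R_y$ for $x\ge y$. We let $p_d$ act on $R_x$ by $\sum_ip_i'p_{d-i}''$.

\begin{pro}\label{pro:bar}
\begin{enumerate}
\item The $S_n$-module $\cK_n$ is quasi-isomorphic to
$$\bigoplus_WW\otimes\bigl(R_{\lfloor(n-w)/2\rfloor}\oplus e_nR_{(n-w-k)/2}\bigr),$$
where the second summand is present only for even $n$. The differential is that of $\cW$, combined with the surjections $R_x\to R_y$. The class $e_n$ acts on the first summand by the surjection onto the second, and $e_n^2=p_{n/2}$.
\item As a module over the Pontryagin classes, $\cK^{L,\eps}_\alpha$ is quasi-isomorphic to the sum of the modules $W\otimes p_i'\,\C[p_1',\dots,p_i']$, with zero differential. For $\eps=+$, the sum is over $w+2i=\alpha$. For $\eps=-$, it is over $w+k+2i=\alpha$, and the degrees are raised by $\alpha$. The same holds for $\cK^{R,\eps}_\beta$, with the $p''_i$.
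\item The Poincar\'e series of $\bigoplus_qz^q\,\cK^{0,\eps}_q$ is $(1+\gamma_\eps)T^\eps$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix $\eps$ and take graded duals. Then $\mathsf M=\bigoplus_{m\ge0}(I_m^\eps)^\vee$ is a graded commutative algebra, and $\mathsf B=\bigoplus_{m\ge 0}(S_m^\eps)^\vee$ is an $\mathsf M$-module. We call $m$ the rank. The complex $\cK^\eps_n$ is dual to the rank $n$ part of the two-sided bar construction that computes $\Tor^{\mathsf M}(\mathsf B,\mathsf B)$.

Let $\sigma\in\mathsf M$ be dual to $1\in I_1^+$ if $\eps=+$, and to $e_2\in I_2^-$ if $\eps=-$. The algebra $\mathsf M$ is free over $\C[\sigma]$. A basis consists of $1$ and of the duals of the $\xi_J$ in rank $2\max J+1$ if $\eps=+$, or of the $e_m\xi_J$ in rank $m=2\max J+2$ if $\eps=-$. The Pontryagin forms vanish in $I_m$, so $\mathsf M$ acts on $\mathsf B$ through its quotient $\C[\sigma]$. The restriction maps between the $S_m^\eps$ are onto, so $\mathsf B$ is free over $\C[\sigma]$.

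The bar construction relative to $\C[\sigma]$ is therefore also a free resolution of $\mathsf B$ over $\mathsf M$. The natural map from the absolute construction to the relative one is then a quasi-isomorphism, after tensoring with any $\mathsf M$-module. The relative construction for $\Tor^{\mathsf M}(\mathsf B,\mathsf B)$ has one copy of $\mathsf B\otimes_{\C[\sigma]}\mathsf B$ for each word. In rank $m$, the dual of this module has as a basis the monomials whose largest indices $i$ in $p'$ and $j$ in $p''$ satisfy $2i+2j\le m$. So this dual is $R_{\lfloor m/2\rfloor}$ for $\eps=+$. For $\eps=-$ it is $R_{m/2}$ times the Euler class, and it vanishes for odd $m$.

This gives the complex of (1). Its map to $\cK_n$ sends $W\otimes f$ to the element whose component of type $c$ is
$$f|_{S^+_a\otimes S^+_b}\otimes\xi_{J_1}\otimes\dots\otimes\xi_{J_k},$$
multiplied by $e_ae_{m_1}\cdots e_{m_k}e_b$ on the second summand. This formula shows that the map is $S_n$-linear, which proves (1).

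Likewise, $\cK^{L,\eps}$ is dual to a complex computing $\Tor^{\mathsf M}(\mathsf B,\C)$. The relative construction has one copy of $\mathsf B/\sigma\mathsf B$ for each word. Its differential is zero, because a product of two basis elements of $\mathsf M$ other than $1$ is divisible by $\sigma$. The dual of $\mathsf B/\sigma\mathsf B$ is the kernel of the restriction map. It is $p'_i\,\C[p'_1,\dots,p'_i]$ in rank $2i$, times $e_{2i}$ if $\eps=-$, and it is zero in odd rank. This proves (2).

In the same way, $\Tor^{\mathsf M}(\C[\sigma],\C)$ has the words as a basis, and $\sigma$ acts on it by zero. The exact sequence $0\to\C[\sigma]\xrightarrow{\sigma}\C[\sigma]\to\C\to0$ then gives (3).
\end{proof}

We next split $\cW$ into elementary complexes. For $1\le j\le\infty$ put
$$E_j=\prod_{1\le i<j}\bigl(1-u\,z^{2i+1}t^{4i+2}\bigr)^{-1}\cdot\Bigl(1-u\sum_{j\le l<\infty}z^{2l+1}t^{4l+2}\prod_{j\le i<l}(1+t^{4i+1})\Bigr)^{-1}.$$
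Define polynomials $b_j^{w,k}(t)$ by
$$\sum_{w,k}b_j^{w,k}z^wu^k=\frac{E_j-E_{j+1}}{1+u\,t\,z^{2j+1}}\quad(j<\infty),\qquad\quad \sum_{w,k}b_\infty^{w,k}z^wu^k=E_\infty-1 .$$

\begin{pro}\label{pro:barcode}
The complex $\cW$ has a basis, homogeneous for length and degree and adapted to the filtration by weight, which consists of the following elements.
\begin{itemize}
\item The empty word, and other cocycles $v$. Those of weight $w$ and length $k$ have degrees counted by $b_\infty^{w,k}$.
\item For each $j\ge1$, pairs $(v,dv)$ in which the weight of $dv$ exceeds that of $v$ by $2j+1$. The $v$ of weight $w$ and length $k$ have degrees counted by $b_j^{w,k}$.
\end{itemize}
\end{pro}

\begin{proof}
The complex $\cW$ is finite-dimensional in each degree. So it has an adapted basis made of unpaired cocycles and of pairs $(v,dv)$, and the pairs with weight difference $r$ are those that cancel on the $r$-th page of the spectral sequence of the filtration. It therefore suffices to show that the pages $2j$ and $2j+1$ both have Poincar\'e series $E_j$, where $u$ records the length.

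We work with the dual bar complexes. Let $\mathcal B_j$ be the one on the words whose indices are all $\ge j$. Let $\Lambda$ be the exterior algebra on the dual of $\xi_j$. The bar complex of $\Lambda$ has zero differential and Poincar\'e series $(1-uz^{2j+1}t^{4j+2})^{-1}$. The shuffle product is a filtered chain map
$$\nabla:\operatorname{Bar}(\Lambda)\otimes\mathcal B_{j+1}\longrightarrow\mathcal B_j .$$
The differential of the source lowers the weight by at least $2j+3$. That of the target lowers it by at least $2j+1$, and its leading part $d_j$ merges a letter $\{j\}$ with a neighbour.

Fix the word $W'$ that remains when the index $j$ is erased. The corresponding summand of $(\mathcal B_j,d_j)$ is an iterated bar construction for $\C\otimes^{\mathbb L}_\Lambda\Lambda\otimes^{\mathbb L}_\Lambda\dots\otimes_\Lambda^{\mathbb L}\Lambda\otimes^{\mathbb L}_\Lambda\C$, with one factor $\Lambda$ for each letter of $W'$. Its homology is $\Tor^\Lambda(\C,\C)$, which has dimension one for each number of occurrences of $j$. The shuffle of $[j|\dots|j]$ with $W'$ is a non-zero cycle. It is not a boundary, because every word in a boundary has a letter containing both $j$ and another index.

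So $\nabla$ is an isomorphism from the page $2j+2$ onwards. The assertion follows by induction on $j$, the case $j=1$ being clear.
\end{proof}

\subsection{The trivial support}\label{sec:trivial}

Put $\rho_x=\sum_{i=0}^xt^{4i}\gb xi$ for $x\ge0$. For $x<0$, including $x=-\infty$, put $R_x=0$, $\rho_x=0$ and $\lambda_x=\lambda_0$. For $y\le x\le\nu$ put
$$\kappa(x,y)=(\rho_x-\rho_y)\,\lambda_x+t\,\rho_y\,(\lambda_y-\lambda_x).$$

\begin{pro}\label{pro:kappa}
The ring $R_x$ is free over $\C[p_1,\dots,p_x]$, with generators counted by $\rho_x$, and $p_d$ acts on it by zero for $d>x$. For $y\le x\le\nu$, place $R_x\to R_y$ in degrees $0$ and $1$. Its Koszul cohomology with respect to $p_1,\dots,p_\nu$ has Poincar\'e polynomial $\kappa(x,y)$.
\end{pro}

\begin{proof}
Filter $R_x$ by the largest index $i$ of a variable $p'$ in a monomial. The graded pieces are the modules $p_i'\,\C[p'_1,\dots,p'_i,p''_1,\dots,p''_{x-i}]$. They are free over $\C[p_1,\dots,p_x]$, with generators counted by $t^{4i}\gb xi$, as in the cohomology of a Grassmannian. The vanishing of $p_d$ for $d>x$ follows from the definition of $R_x$.

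The Koszul cohomology of $R_x$ is thus $\overline R_x\otimes\Lambda[\zeta_{x+1},\dots,\zeta_\nu]$, where $\overline R_x=R_x/(p_1,p_2,\dots)$ and $\deg\zeta_i=4i-1$. The map induced by $R_x\to R_y$ is the surjection $\overline R_x\to\overline R_y$ tensored with the inclusion of exterior algebras. Its kernel and cokernel give the two terms of $\kappa(x,y)$.
\end{proof}

Given $j$, $w$ and $k$, put
$$x=\Bigl\lfloor\frac{n-w}2\Bigr\rfloor,\qquad y=\Bigl\lfloor\frac{n-w-2j-1}2\Bigr\rfloor,\qquad x'=\frac{n-w-k}2,\qquad y'=x'-j-1,$$
with $y=y'=-\infty$ if $j=\infty$. Put $\Theta_j^{w,k}=\kappa(x,y)$ if $n$ is odd. If $n$ is even, put
$$\Theta_j^{w,k}=\kappa(x,y)+t^{2n-1}\kappa(x',y')+t^{n-1}\kappa\bigl(x,\max(y,x')\bigr)+t^n\kappa\bigl(\min(y,x'),y'\bigr).$$
The polynomial announced in the introduction is the finite sum
\begin{equation}\label{eq:U}
U_n=\rho_{\lfloor n/2\rfloor}+\sum_{1\le j\le\infty}\ \sum_{\substack{3\le w\le n,\ k\ge1\\ w+k\text{ even}}}b_j^{w,k}\,\Theta_j^{w,k}.
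\end{equation}

\begin{pro}\label{pro:U}
The Poincar\'e polynomial of the cohomology of $\Kos\cK_n$ is $U_n$.
\end{pro}

\begin{proof}
For a fixed length, the indices of the rings $R$ in Proposition~\ref{pro:bar}(1) are non-increasing functions of the weight. So that complex depends only on $\cW$ with its gradings and its filtration. We may therefore replace the words by the basis of Proposition~\ref{pro:barcode}, and the complex splits as an $S_n$-module.

The empty word gives $R_\nu$ if $n$ is odd, and $R_{n/2}[e_n]/(e_n^2-p_{n/2})$ if $n$ is even. This module is free over $S_n$ and contributes $\rho_{\lfloor n/2\rfloor}$.

Consider another summand, attached to an element $v$ with invariants $j,w,k$, and measure degrees from that of $v$. If $n$ is odd, the summand is $R_x\to R_y$, which contributes $\kappa(x,y)$.

If $n$ is even, the summand is $F\oplus e_nF'$, where $F=(R_x\to R_y)$ and $F'=(R_{x'}\to R_{y'})$. The class $e_n$ kills $e_nF'$, because $x<n/2$. Let $\zeta$ be the Koszul generator attached to $e_n$, of degree $n-1$. The Koszul complex for $e_n$ is the direct sum of $F$, of $\zeta e_nF'$, and of $\zeta F\to e_nF'$. The first two give the first two terms of $\Theta^{w,k}_j$. Up to a shift by $n-1$, the third is
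$$R_x\longrightarrow R_{\max(y,x')}\oplus R_{\min(y,x')}\longrightarrow R_{y'},$$
with maps $f\mapsto(f,f)$ and $(f,g)\mapsto g-f$. The substitution $(f,g)\mapsto(f,g-f)$ splits it into $R_x\to R_{\max(y,x')}$ and $R_{\min(y,x')}\to R_{y'}$. These give the last two terms.
\end{proof}

\subsection{The other supports}

Let $C_q^\eps(t)$ be the sum of the Poincar\'e polynomials of the complexes $\cF_q^{0,\eps}(\m)$, over the non-trivial supports $\m$ on $Z_q$ that are equal to their core. Put $C^\eps=\sum_qC_q^\eps z^q$. By (A5), we have $C_q^\eps=0$ for $q\le11$.

\begin{pro}\label{pro:core}
We have $\Gamma^\eps=T^\eps C^\eps T^\eps$. Moreover, each $S_q$-module $\cF^0_q(\m)$ is quasi-isomorphic to its cohomology, with $S_q$ acting through its augmentation.
\end{pro}

\begin{proof}
For $c=(0;m_1,\dots,m_k;0)$, the complex $\Omega^\eps_{\OO(q)}(X_c)$ computes $H^*(P(\Z);\eps)$. Together these terms compute the $\GL_q(\Z)$-equivariant cohomology of the cone on the rational Tits building relative to the building, shifted by one. By Borel and Serre \cite{BS}, the cohomology of $\cF^{0,\eps}_q$ is thus $H_c^*(\cP_q/\GL_q(\Z);\eps)$. The shift accounts for the factor of homotheties in $\cP_q$. Now sum Proposition~\ref{pro:reduction} over all supports, with $a=b=0$, and use Proposition~\ref{pro:bar}(3). We get
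$$A^\eps=(1+\gamma_\eps)T^\eps+(1+\gamma_\eps)T^\eps\cdot C^\eps\cdot(1+\gamma_\eps)T^\eps .$$
Comparison with \eqref{eq:Gamma} gives the first assertion.

By \eqref{eq:shapiro} and the Chern--Weil map, $\cF_q^0(\m)$ is quasi-isomorphic to the complex of relative Lie algebra cochains of $\cC(\m)$. On this complex the $p_i$ act by zero, which settles the case of odd $q$. For even $q$ it is a differential graded module over $\C[e_q]$. This ring has global dimension one, so the module is quasi-isomorphic to its cohomology, compatibly with the grading by $\eps$.

It remains to see that $e_q$ acts by zero on the cohomology of $\cF^0_q$. Every $X_c$ with $a=b=0$ maps equivariantly to $\GL_q(\R)/\GL_q(\Z)$, compatibly with the inner faces. So the action factors through the image of $e_q$ in $H^q(\SL_q(\Z);\C)$. This image is zero by Sullivan's theorem on the Euler class of flat integral bundles \cite{Sul}.
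\end{proof}

\begin{thm}
Formula \eqref{eq:main} holds for every $n\ge1$. The polynomials $\Gamma_q^\pm$ have non-negative coefficients and vanish for $q\le11$.
\end{thm}

\begin{proof}
The assertions on $\Gamma^\pm$ follow from Proposition~\ref{pro:core}. The trivial support contributes $U_n$, by Propositions~\ref{pro:reduction} and~\ref{pro:U}.

Let $\m$ be non-trivial. In Proposition~\ref{pro:reduction}, replace the middle factor by its cohomology, using Proposition~\ref{pro:core}. Then $e_n=e_\alpha e_qe_\beta$ acts by zero, which produces the factor $c_n$. The Pontryagin classes act through the two outer factors, which we replace as in Proposition~\ref{pro:bar}(2). We obtain a complex with zero differential, which is a sum of shifted copies of the modules
$$p_i'p_{d-i}''\,\C[p_1',\dots,p_i',p_1'',\dots,p_{d-i}''],\qquad 0\le i\le d.$$
The Koszul cohomology of such a module for $p_1,\dots,p_\nu$ has Poincar\'e polynomial $t^{4d}\gb di\lambda_d$.

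Sum over all non-trivial supports. The copies of this module are then indexed by $\eps$ and by the triples made of a word, a class of a core and a second word, of total rank $n-2d$. Their degrees are counted by the coefficient of $z^{n-2d}$ in $T^\eps C^\eps T^\eps=\Gamma^\eps$. When $\eps=-$, there is a further factor $t^{2d}$, the part of the shift by $\alpha+\beta$ that is not recorded by $T^-$. This gives the second term of \eqref{eq:main}.
\end{proof}

This second term is not always zero. A support reduced to a single atom contributes its cuspidal cohomology to $C_q^\pm$, and Boxer, Calegari and Gee constructed such an atom for $q=79$ \cite{BCG}.

\subsection{Small dimensions and small degrees}

In weight at most $7$, the unpaired cocycles of Proposition~\ref{pro:barcode}, other than the empty word, have
$$(w,k,\deg)=(3,1,6),\ (5,1,10),\ (6,2,12),\ (7,1,14).$$
The pairs start at $(5,1,15)$, $(7,1,19)$ and $(7,1,28)$ for $j=1$, and at $(7,1,23)$ for $j=2$. Formula \eqref{eq:U} gives $P_1=1$ and $P_2=1+t^4$, in agreement with \cite{HP}, and then
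\begin{align*}
P_3={}&1+t^4+t^6+t^9,\\
P_4={}&1+t^4+t^6+2t^8+t^9+t^{13}+t^{16},\\
P_5={}&1+t^4+t^6+2t^8+2t^{10}+2t^{13}+t^{15}+2t^{17}+t^{18}+t^{20}+t^{22}+t^{25},\\
P_6={}&\rho_3+(1+t^7)(1+t^{11})\bigl(t^6+t^{10}+(t^{10}+t^{15})(1+t^3)\bigr)+t^{12}(1+t^3)(1+t^5)(1+t^7),\\
P_7={}&\rho_3+(1+t^{11})(t^6+t^{10}+2t^{14})+(1+t^4)(1+t^7)(1+t^{11})(t^{10}+t^{15})\\
&\phantom{\rho_3}+(1+t^3)(1+t^7)(1+t^{11})(t^{12}+t^{14}+t^{19}+t^{23}+t^{28}),
\end{align*}
where $\rho_3=1+t^4+2t^8+3t^{12}+t^{16}$. As a check, these polynomials satisfy $P_n(-1)=2^{\lfloor n/2\rfloor}$. This is the Euler characteristic of the fixed set of a maximal torus of $\SO(n)$ in $\Ch(\R^n)$.

Deng's theorem \cite{Deng} states that $H^{\binom q2-i}(\SL_q(\Z);\Q)=0$ for $q\ge 2$ and $0\le i<q-1$. The cohomology also vanishes above degree $\binom q2$, by \cite{BS}. So for $q\ge1$ the coefficient of $z^q$ in $A^\pm$ is divisible by $t^{2q-1}$.

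\begin{cor}
For every $n$ we have $P_n\equiv\prod_{i\ge2}(1-t^{2i})^{-1}$ modulo $t^{2n+1}$. That is, in degrees at most $2n$ the odd Betti numbers of $\Ch(\R^n)$ vanish, and the Betti number of degree $2l$ is the number of partitions of $l$ with no part equal to $1$.
\end{cor}

\begin{proof}
By \eqref{eq:Gamma}, we have $\gamma_\eps^2\,\Gamma^\eps\le A^\eps$ coefficientwise. So $\Gamma_q^\pm$ is divisible by $t^{2q+1}$, and the second term of \eqref{eq:main} is divisible by $t^{2n+1}$.

We turn to $U_n$. Every word has degree at least $2w$, and $3k\le w\le n$ in \eqref{eq:U}. The map $R_x\to R_y$ is bijective in degrees below $4y+4$, so $\kappa(x,y)$ has no term of degree below $4y+4$.

Let $j$ be finite, and put $w'=w+2j+1$. Then $\deg v\ge2w'-1$, since $dv$ has weight $w'$. We have $4y+4\ge2(n-w')+2$ and $4y'+4=2(n-w')-2k+2$. So all four terms of $b_j^{w,k}\Theta_j^{w,k}$ are divisible by $t^{2n+1}$.

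Let $j=\infty$, so that $\deg v=2w$. The second term of $b_\infty^{w,k}\Theta_\infty^{w,k}$ is divisible by $t^{2n+1}$, the third by $t^{3n+3-2k}$, and the fourth is zero. In the first, $\kappa(x,-\infty)=\rho_x\lambda_x$ is congruent to $\prod_{i\ge1}(1-t^{4i})^{-1}$ modulo $t^{4x+3}$, and $2w+4x+3\ge2n+1$. The same estimate applies to $\rho_{\lfloor n/2\rfloor}$.

Hence $U_n$ is congruent modulo $t^{2n+1}$ to $\prod_{i\ge1}(1-t^{4i})^{-1}$ times the value $\prod_{i\ge1}(1-t^{4i+2})^{-1}$ of $E_\infty$ at $z=u=1$.
\end{proof}

The terms $t^9$ of $P_4$ and $t^{13}$ of $P_6$ show that the bound $2n$ cannot be raised in general.

\begin{thebibliography}{BCGP}\small
\bibitem[BL]{BL} J.~Bernstein, E.~Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. 37 (2024).
\bibitem[Bor]{Bor} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953).
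\bibitem[BS]{BS} A.~Borel, J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem[BW]{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
\bibitem[BCG]{BCG} G.~Boxer, F.~Calegari, T.~Gee, \emph{Cuspidal cohomology classes for $\GL_n(\Z)$}, J. Amer. Math. Soc. 38 (2025).
\bibitem[BHK]{BHK} M.~Bridson, P.~de la Harpe, V.~Kleptsyn, \emph{The Chabauty space of closed subgroups of the three-dimensional Heisenberg group}, Pacific J. Math. 240 (2009).
\bibitem[BCGP]{BCGP} F.~Brown, M.~Chan, S.~Galatius, S.~Payne, \emph{Hopf algebras in the cohomology of $\mathcal A_g$, $\GL_n(\Z)$, and $\SL_n(\Z)$}, arXiv:2405.11528.
\bibitem[Cha]{Cha} C.~Chabauty, \emph{Limite d'ensembles et g\'eom\'etrie des nombres}, Bull. Soc. Math. France 78 (1950).
\bibitem[CL]{CL} G.~Chenevier, J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.
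\bibitem[Cla]{Cla} D.~Clausen, \emph{A $K$-theoretic approach to Artin maps}, arXiv:1703.07842.
\bibitem[Clo]{Clo} L.~Clozel, \emph{Motifs et formes automorphes}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[Cor]{Cor} Y.~Cornulier, \emph{On the Chabauty space of locally compact abelian groups}, Algebr. Geom. Topol. 11 (2011).
\bibitem[Den]{Deng} T.~Deng, \emph{Vanishing near the virtual cohomological dimension of $\SL_n(\Z)$}, arXiv:2610.39960.
\bibitem[Fr1]{Fr98} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem[Fr2]{Fr08} J.~Franke, \emph{A topological model for some summand of the Eisenstein cohomology of congruence subgroups}, in Eisenstein series and applications, Progr. Math. 258, 2008.
\bibitem[FS]{FS} J.~Franke, J.~Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).
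\bibitem[Gra]{Gra} D.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984).
\bibitem[GS]{GS} V.~Guillemin, S.~Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.
\bibitem[Hae]{Hae} T.~Haettel, \emph{L'espace des sous-groupes ferm\'es de $\R\times\Z$}, Algebr. Geom. Topol. 10 (2010).
\bibitem[Har]{dlH} P.~de la Harpe, \emph{Spaces of closed subgroups of locally compact groups}, arXiv:0807.2030.
\bibitem[HP]{HP} J.~Hubbard, I.~Pourezza, \emph{The space of closed subgroups of $\R^2$}, Topology 18 (1979).
\bibitem[Klo]{Klo} B.~Kloeckner, \emph{The space of closed subgroups of $\R^n$ is stratified and simply connected}, J. Topol. 2 (2009).
\bibitem[MW1]{MW89} C.~M{\oe}glin, J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem[MW2]{MW95} C.~M{\oe}glin, J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
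\bibitem[Nom]{Nom} K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954).
\bibitem[Seg]{Seg} G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968).
\bibitem[Sul]{Sul} D.~Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $\SL_n(\Z)$ est nulle}, C. R. Acad. Sci. Paris 281 (1975).
\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985.
\end{thebibliography}

\end{document}
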